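\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aone}{\mathbb{A}^{1}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
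\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}

\title[Hecke correspondence and derived category of moduli space]{Hecke correspondence and derived category of \\ moduli space of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Moon that the Poincar\'e bundle embeds the derived category of a curve in that of the moduli space of stable bundles, for every genus $g \ge 2$ and all coprime ranks and degrees. The necessary cohomology groups are read off from a single Hecke correspondence on the stack of all bundles, and a weight count shows that deleting the unstable bundles does not change them. The same two steps yield a semiorthogonal decomposition containing two copies of the derived category of the curve.
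\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short solution of the embedding problem for the derived category of the moduli space of vector bundles on a curve. It uses neither parabolic wall-crossing nor the representation theory of loop groups.

Throughout, $X$ is a smooth connected projective curve of genus $g \ge 2$, and $L$ is a line bundle on $X$ whose degree $d$ is coprime to a fixed integer $r \ge 2$. Stable bundles of rank $r$ and determinant $L$ have a fine moduli space $\rM = \rM(r, L)$, which is a smooth Fano variety \cite{Ram73}. We write $\cE$ for a Poincar\'e bundle on $X \times \rM$, and $\cE_{x}$ for its restriction to $x \times \rM$.

\subsection{Embedding of derived category}

The bundle $\cE$ is the kernel of a Fourier-Mukai transform $\Phi_{\cE}$. In rank two, this functor was shown to be an embedding by Narasimhan \cite{Nar17, Nar18} and, for a general curve, by Fonarev and Kuznetsov \cite{FK18}. Belmans and Mukhopadhyay treated higher rank when $d = 1$ and $g$ is large \cite{BM19}. The general statement, which we reprove, is due to Lee and Moon \cite{LM22}.

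\begin{theoremletter}\label{thm:embedding}
For all $g \ge 2$, $r \ge 2$ and $d$ coprime to $r$, the transform $\Phi_{\cE} : \rD^{b}(X) \to \rD^{b}(\rM(r, L))$ is fully faithful.
\end{theoremletter}

By the Bondal-Orlov criterion, the theorem comes down to the formula
\begin{equation}\label{eqn:goal}
	\rH^{i}(\rM, \cE_{x} \otimes \cE_{y}^{*}) \cong
	\begin{cases}
	\CC & \text{if } x = y \text{ and } i \in \{0, 1\},\\
	0 & \text{otherwise}.
	\end{cases}
\end{equation}
We know of two earlier routes to \eqref{eqn:goal} in this generality. In \cite{LM22}, the case $x \ne y$ is moved to a moduli space of parabolic bundles. After its effective cone and walls are determined, the cohomology is carried through a chain of flips by the quantization theorem of \cite{HL15}, until Kawamata-Viehweg vanishing applies. The case $x = y$ is taken from \cite[Section 3]{BM19}, which relies on \cite{NR75} and on del Ba\~no's formula for the Hodge numbers of $\rM$.

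The second route computes on the stack of all bundles and then passes to $\rM$ by a quantization theorem. It is followed by Xu and Yau for $r = 2$ \cite{XY21}, by Lee and Moon for $r \ge 3$ \cite{LM23}, and by Xu in general \cite{Xu25}. These papers also embed symmetric products of $X$. Their computation on the stack rests on the Borel-Weil-Bott theorem for the stack of bundles, a deep result of Teleman \cite{Tel98}.

\subsection{Idea of proof}

We take the second route, and observe that the computation on the stack needs nothing beyond the cohomology of $\PP^{r-1}$. When no stability is imposed, both projections of the Hecke correspondence $\{E' \subset E\}$ are $\PP^{r-1}$-bundles. The line bundle $E/E'$ is $\cO(1)$ for one of them and $\cO(-1)$ for the other. This handles the cases $x \ne y$ and $x = y$ together in a few lines (Proposition \ref{prop:stack}).

We then prove the comparison with $\rM$ directly (Theorem \ref{thm:comparison}). We sort unstable bundles by the first step of the Harder-Narasimhan filtration only, so that the normal bundle of each stratum has a single weight. For Theorem \ref{thm:embedding}, the only inequality to check is that the strata have codimension at least two.

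Both steps have precedents. The Hecke correspondence goes back to Narasimhan and Ramanan \cite{NR75}. The acyclicity of $\cO(-1)$ on its fibers is used in \cite{Nar17} and \cite[Section 6]{BM19}, but over the stable locus, where it gives vanishing only for $x \ne y$ and in low degrees. Teleman and Woodward use a Hecke correspondence on the whole stack to obtain a symmetry of the index \cite[Section 3]{TW09}, and Marian and Negu\c{t} use Hecke operators to compute cohomology on Quot schemes \cite{MN24}. Theorem \ref{thm:comparison} is a form of Teleman's quantization theorem (\cite{Tel00}, \cite[Section 1]{TW09}). Our proof of it adapts his local cohomology argument and Halpern-Leistner's use of $[\Aone/\Gm]$ \cite{HL15b}.

\subsection{Semiorthogonal decomposition}

The method has a second application. Let $\Theta$ be the ample generator of $\Pic(\rM)$, and let $0 < \ell < r$ be the inverse of $d$ modulo $r$. The bundle $\cE$ is called \emph{normalized} if $\det \cE_{x} \cong \Theta^{\ell}$.

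\begin{theoremletter}\label{thm:SOD}
Suppose that $(g, r) \ne (2, 2)$ and that $\cE$ is normalized. Then the sequence
\[
	\cO, \quad \Phi_{\cE}(\rD^{b}(X)), \quad \Theta, \quad \Phi_{\cE}(\rD^{b}(X)) \otimes \Theta
\]
is semiorthogonal. If $\cA$ is the subcategory it generates, then $\rD^{b}(\rM) = \langle \cA, {}^{\perp}\cA \rangle$.
\end{theoremletter}

Lee and Moon proved this for $g \ge 6$ and predicted the range above \cite{LM22}. Blocks of this shape also occur in the much larger decompositions of \cite{TT21, XY21} in rank two and, in the same range as here, of \cite{Xu25}. So our contribution is again the proof. The theorem of \cite{LM22} on ACM bundles is a separate result, which we do not treat.

\subsection{Structure of the paper}

Section \ref{sec:Hecke} contains the computation on the stack, and Section \ref{sec:unstable} compares the stack with its stable locus. Theorem \ref{thm:embedding} is deduced in Section \ref{sec:embedding}. Section \ref{sec:SOD}, which is not needed for it, proves Theorem \ref{thm:SOD}.

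\subsection*{Conventions}

The base field is $\CC$. For a scheme or stack $T$, we write $q : X \times T \to T$ for the projection, and $\cF_{x}$ for the restriction to $x \times T$ of a sheaf $\cF$ on $X \times T$. The projective bundle $\PP(W)$ parametrizes rank one quotients of $W$. A sheaf is \emph{acyclic} if all of its cohomology groups vanish, including $\rH^{0}$. Evident pull-backs are often left out of the notation.


\section{Moduli stack of vector bundles and Hecke correspondence}\label{sec:Hecke}

This section computes the analogue of \eqref{eqn:goal} on the stack of all bundles, in terms of the cohomology of the structure sheaf.

\subsection{Moduli stack}

\begin{definition}\label{def:stack}
For a line bundle $\Lambda$ on $X$ of any degree, $\cM(r, \Lambda)$ is the stack whose $T$-points are rank $r$ vector bundles on $X \times T$, together with an isomorphism of the determinant with the pull-back of $\Lambda$. We denote its universal bundle by $\cU$, and set $\cM := \cM(r, L)$.
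\end{definition}

This is an algebraic stack, locally of finite type and with affine diagonal. Deformations of a point $E$ are governed by the bundle $\sEnd_{0}(E)$ of traceless endomorphisms. As $\rH^{2}$ vanishes on a curve, the stack is smooth.

Since $(r, d) = 1$, every semistable bundle in $\cM$ is stable. These bundles form an open substack $\cM^{s}$, and the classifying map $\gamma : \cM^{s} \to \rM$ is a $\mu_{r}$-gerbe. In particular $R\gamma_{*}\cO = \cO$, so for each vector bundle $V$ on $\rM$,
\begin{equation}\label{eqn:gerbe}
	\rH^{i}(\rM, V) \cong \rH^{i}(\cM^{s}, \gamma^{*}V).
\end{equation}
On $X \times \cM^{s}$, the families $\gamma^{*}\cE$ and $\cU$ differ by a line bundle pulled back from $\cM^{s}$. Hence
\begin{equation}\label{eqn:twist}
	\gamma^{*}(\cE_{x} \otimes \cE_{y}^{*}) \cong (\cU_{x} \otimes \cU_{y}^{*})|_{\cM^{s}}.
\end{equation}

\subsection{Hecke correspondence}\label{ssec:Hecke}

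Nothing in this subsection depends on the degree of $L$. Fix $x \in X$. Let $\pi : \cH := \PP(\cU_{x}) \to \cM$ be the projection, and let $Q$ be the tautological quotient line bundle. With $\iota : x \times \cH \hookrightarrow X \times \cH$ the inclusion, define $\cU'$ by the exact sequence
\begin{equation}\label{eqn:Hecke}
	0 \to \cU' \to \cU \to \iota_{*}Q \to 0
\end{equation}
on $X \times \cH$. In suitable local frames near $x \times \cH$, the first map is $\mathrm{diag}(u, 1, \ldots, 1)$, where $u$ is a local parameter at $x$. So $\cU'$ is a vector bundle with $\det \cU' = (\det \cU)(-x)$. It defines the morphism $\pi'$ in the diagram
\[
	\cM(r, L) \xleftarrow{\ \pi\ } \cH \xrightarrow{\ \pi'\ } \cM(r, L(-x)).
\]

\begin{lemma}\label{lem:Hecke}
The morphism $\pi'$ is the bundle of lines in the fiber at $x$ of the universal bundle, and $Q$ is its tautological subbundle. In particular, $Q \otimes \pi'^{*}V$ is acyclic for every vector bundle $V$ on $\cM(r, L(-x))$.
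\end{lemma}

\begin{proof}
A $T$-point of $\cH$ is an inclusion of families $E' \subset E$ such that $E/E'$ is a line bundle on $x \times T$. By the local form above, $E \subset E'(x)$, and $E/E'$ is a line subbundle of $E'(x)/E' \cong E'_{x}$. Conversely, given $E'$, the preimage in $E'(x)$ of any line subbundle of $E'(x)/E'$ is such an $E$. This proves the first statement. Thus $Q$ restricts to $\cO_{\PP^{r-1}}(-1)$ on the fibers of $\pi'$. Since $r \ge 2$, we get $R\pi'_{*}Q = 0$, and the projection formula gives the second statement.
\end{proof}

\begin{proposition}\label{prop:stack}
Let $x, y \in X$.
\begin{enumerate}
\item If $x \ne y$, then $\cU_{x} \otimes \cU_{y}^{*}$ is acyclic on $\cM$.
\item There is a long exact sequence
\[
	\cdots \to \rH^{i}(\cM, \cO) \to \rH^{i}(\cM, \cU_{x} \otimes \cU_{x}^{*}) \to \rH^{i-1}(\cM, \cO) \to \rH^{i+1}(\cM, \cO) \to \cdots.
\]
\end{enumerate}
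\end{proposition}

\begin{proof}
From $R\pi_{*}\cO = \cO$ and $R\pi_{*}Q = \cU_{x}$, we have
\[
	\rH^{i}(\cM, \cO) \cong \rH^{i}(\cH, \cO), \qquad
	\rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*}) \cong \rH^{i}(\cH, Q \otimes \cU_{y}^{*}).
\]
For every $y \in X$, the bundle $\cU'_{y}$ is a pull-back by $\pi'$, so $Q \otimes (\cU'_{y})^{*}$ is acyclic by Lemma \ref{lem:Hecke}. If $y \ne x$, then $\cU'_{y} = \cU_{y}$, and Item (1) follows.

For $y = x$, restrict \eqref{eqn:Hecke} to $x \times \cH$. As $\mathcal{T}or_{1}(\iota_{*}Q, \cO_{x \times \cH}) = Q \otimes \cO_{X}(-x)|_{x} \cong Q$, we obtain an exact sequence of vector bundles $0 \to Q \to \cU'_{x} \to \cU_{x} \to Q \to 0$. Applying $\sHom(-, Q)$ gives
\[
	0 \to \cO \to Q \otimes \cU_{x}^{*} \to Q \otimes (\cU'_{x})^{*} \to \cO \to 0.
\]
Let $\cK$ be the image of the middle map. The acyclicity of $Q \otimes (\cU'_{x})^{*}$ gives $\rH^{i}(\cH, \cK) \cong \rH^{i-1}(\cH, \cO)$. Item (2) is now the long exact sequence of $0 \to \cO \to Q \otimes \cU_{x}^{*} \to \cK \to 0$.
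\end{proof}


\section{Cohomology via stratification of unstable locus}\label{sec:unstable}

To return to $\rM$, we remove the unstable bundles from $\cM$ one stratum at a time. This section gives a numerical condition under which the cohomology of a vector bundle stays the same at each step.

\subsection{Stratification}

An unstable bundle $E \in \cM$ has a unique nonzero subsheaf $F$ for which the pair $(\mu(F), \rk F)$ is lexicographically largest, where $\mu$ is the slope. This is the \emph{maximal destabilizing subbundle} \cite[Section 1.3]{HL10}. Put $G := E/F$. The subbundle $F$ is characterized by two properties: it is semistable, and every nonzero subsheaf of $G$ has slope less than $\mu(F)$. It follows that $\Hom(F, G) = 0$, and that $F$ is also the maximal destabilizing subbundle of $F \oplus G$.

We call $(s, e) := (\rk F, \deg F)$ the \emph{type} of $E$. It satisfies $0 < s < r$ and $re - sd > 0$. Order all pairs of integers with these two properties lexicographically by $(e/s, s)$. Each pair has finitely many predecessors, so they form a sequence $\tau_{1} < \tau_{2} < \cdots$. Let $\cM_{n} \subset \cM$ consist of the bundles that are stable or of type at most $\tau_{n}$. Then
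\[
	\cM^{s} =: \cM_{0} \subset \cM_{1} \subset \cM_{2} \subset \cdots, \qquad \bigcup_{n} \cM_{n} = \cM.
\]
Each $\cM_{n}$ is open, because the Harder-Narasimhan polygon is upper semicontinuous \cite{Sha77}. It is of finite type, because bundles of fixed rank and degree whose subsheaves have slopes bounded above form a bounded family \cite[Theorem 3.3.7]{HL10}.

Fix $n \ge 1$ and write $\tau_{n} = (s, e)$. Let $\cS \to \cM_{n}$ be the relative Quot scheme that parametrizes subsheaves $F \subset E$ of rank $s$ and degree $e$. We call $\cS$ the \emph{stratum of type $(s, e)$}.

\begin{lemma}\label{lem:stratum}
The stack $\cS$ is smooth, and $\cS \to \cM_{n}$ is a closed immersion with complement $\cM_{n-1}$. The fiber at $E$ of its normal bundle $N$ is canonically $\Ext^{1}(F, G)$, and its codimension is
\begin{equation}\label{eqn:codim}
	c(s, e) := s(r-s)(g-1) + (re - sd) \ge 2.
\end{equation}
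\end{lemma}

\begin{proof}
If $E \in \cM_{n}$ has a subsheaf $F$ of rank $s$ and degree $e$, then the type of $E$ is at least $\tau_{n}$. So it equals $\tau_{n}$, and $F$ is the maximal destabilizing subbundle. Hence the geometric fibers of $\cS \to \cM_{n}$ are empty over $\cM_{n-1}$ and are single points elsewhere. These points are reduced, since their tangent space is $\Hom(F, G) = 0$. A proper representable morphism with such fibers is a closed immersion.

Deformations of the pair $F \subset E$ with $\det E$ fixed are governed by the bundle $P$ of traceless endomorphisms preserving $F$. It fits into an exact sequence
\[
	0 \to P \to \sEnd_{0}(E) \to \sHom(F, G) \to 0.
\]
Since $\rH^{2}(X, P) = 0$, the stack $\cS$ is smooth. For the same reason, its normal space, the cokernel of $\rH^{1}(X, P) \to \rH^{1}(X, \sEnd_{0}(E))$, is $\Ext^{1}(F, G)$. As $\Hom(F, G) = 0$, this space has dimension $-\chi(F^{*} \otimes G)$, which is $c(s, e)$ by Riemann-Roch. Both summands in \eqref{eqn:codim} are positive integers, because $g \ge 2$.
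\end{proof}

\subsection{Weight computation}

At a split point $F \oplus G$ of $\cS$, the automorphisms
\[
	\lambda(a) := a^{s-r}\,\mathrm{id}_{F} \oplus a^{s}\,\mathrm{id}_{G}, \qquad a \in \Gm,
\]
have determinant one. So they are automorphisms of that point of the stack.

\begin{definition}\label{def:weight}
Let $V$ be a vector bundle on $\cS$ or on $\cM$. The \emph{weights of $V$ along $\cS$} are the weights of $\lambda$ on the fibers $V|_{F \oplus G}$, taken over all split points of $\cS$.
\end{definition}

\begin{example}\label{ex:weight}
The weights of $\cU_{x}$ are $s - r$ and $s$. So for any $x, y \in X$, those of $\cU_{x} \otimes \cU_{y}^{*}$ are $-r$, $0$ and $r$. By Lemma \ref{lem:stratum}, the only weight of $N$ is $s - (s - r) = r$.
\end{example}

\begin{lemma}\label{lem:positive}
A vector bundle $V$ on $\cS$ whose weights are all positive is acyclic.
\end{lemma}

\begin{proof}
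We degenerate each $E$ to $F \oplus G$ by the Rees construction. Let $t$ be the coordinate on $\Aone$. We regard $\Gm$-equivariant quasi-coherent sheaves on a product $T \times \Aone$ as graded $\cO_{T}[t]$-modules, with $\deg t = 1$ and with degree equal to weight. Let $\cF \subset \cU$ be the universal subbundle on $X \times \cS$, let $\cG := \cU/\cF$, and put
\[
	\widetilde{\cU} := t^{s-r}\cF[t] + t^{s}\,\cU[t] \ \subset\ \cU[t, t^{-1}].
\]
Locally $\cU = \cF \oplus \cG$, and then $\widetilde{\cU} = t^{s-r}\cF[t] \oplus t^{s}\cG[t]$. So $\widetilde{\cU}$ is an equivariant vector bundle on $X \times \cS \times \Aone$ with determinant $(\det \cU)[t]$, and $t^{s-r}\cF[t]$ is a subbundle. At any $t \ne 0$, this pair is $\cF \subset \cU$. At $t = 0$, it is $\cF \subset \cF \oplus \cG$, with $\Gm$ acting through $\lambda$. All members of this family have type $(s, e)$, so it defines a morphism
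\[
	\rho : \cS \times [\Aone/\Gm] \to \cS
\]
whose restriction to $t = 1$ is the identity. Therefore $\rho^{*}$ is injective on $\rH^{i}(\cS, V)$.

View $\rho^{*}V$ as a graded $\cO_{\cS}[t]$-module $\widetilde{V} = \bigoplus_{k \in \ZZ}\widetilde{V}_{k}$. Since $\Aone$ is affine and taking the degree zero part is exact,
\[
	\rH^{i}(\cS \times [\Aone/\Gm], \rho^{*}V) \cong \rH^{i}(\cS, \widetilde{V}_{0}).
\]
The quotient $\widetilde{V}/t\widetilde{V}$ is a graded vector bundle on $\cS$, whose fiber at $E$ is $V|_{F \oplus G}$ graded by $\lambda$. By assumption it lies in positive degrees, so $\widetilde{V}_{k} = t\widetilde{V}_{k-1}$ for all $k \le 0$. But $\widetilde{V}$ is locally finitely generated, so locally $\widetilde{V}_{k} = 0$ for $k \ll 0$. Hence $\widetilde{V}_{0} = 0$, and $\rH^{i}(\cS, V) = 0$ for all $i$.
\end{proof}

\subsection{Comparison of cohomology}

\begin{theorem}\label{thm:comparison}
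Let $V$ be a vector bundle on $\cM$. Suppose that for each type $(s, e)$, the weights of $V$ along the stratum of that type are greater than $-r\,c(s, e)$. Then the restriction $\rH^{i}(\cM, V) \to \rH^{i}(\cM^{s}, V)$ is an isomorphism for all $i$.
\end{theorem}

\begin{proof}
We use two basic facts on local cohomology sheaves \cite[Theorems 2.8 and 3.8]{Har67}. Let $Z$ be a closed subscheme of a smooth scheme, with ideal $\cI$, and let $V$ be a vector bundle. Then
\[
	\underline{\rH}^{j}_{Z}(V) \cong \varinjlim_{m} \sExt^{j}(\cO/\cI^{m}, V),
\]
and this sheaf vanishes for $j < \mathrm{codim}\, Z$. Both facts are compatible with smooth pull-back, so they hold on smooth stacks.

\textbf{Step 1.} We show that $\rH^{i}(\cM_{n}, V) \to \rH^{i}(\cM_{n-1}, V)$ is an isomorphism for all $i$ and all $n \ge 1$. Let $\cS \subset \cM_{n}$ be the stratum of type $\tau_{n}$, with ideal $\cI$ and codimension $c$. By Lemma \ref{lem:stratum}, $\cS$ is smooth, so $\cI^{m}/\cI^{m+1} \cong \Sym^{m}N^{*}$. The Koszul resolution shows that $\sExt^{j}(\cI^{m}/\cI^{m+1}, V)$ is zero for $j \ne c$, and for $j = c$ is
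\begin{equation}\label{eqn:graded}
	V|_{\cS} \otimes \det N \otimes \Sym^{m}N.
\end{equation}
Hence $\underline{\rH}^{j}_{\cS}(V) = 0$ for $j \ne c$, and $\underline{\rH}^{c}_{\cS}(V)$ is an increasing union of subsheaves whose successive quotients are the bundles \eqref{eqn:graded} for $m \ge 0$.

By Example \ref{ex:weight}, the weights of \eqref{eqn:graded} are greater than $-rc + rc + rm \ge 0$. So these bundles are acyclic by Lemma \ref{lem:positive}. As $\cM_{n}$ is of finite type, its cohomology commutes with direct limits, and $\underline{\rH}^{c}_{\cS}(V)$ is acyclic too. Thus
\[
	\rH^{i}_{\cS}(\cM_{n}, V) \cong \rH^{i-c}(\cM_{n}, \underline{\rH}^{c}_{\cS}(V)) = 0
\]
for all $i$. The long exact sequence of cohomology with supports gives the claim.

\textbf{Step 2.} Fix $i$. By \eqref{eqn:codim}, only finitely many types have $c(s, e) \le i + 1$. So for $n \gg 0$, the complement $Z$ of $\cM_{n}$ in $\cM$ has codimension at least $i + 2$. Then $\underline{\rH}^{j}_{Z}(V) = 0$ for $j \le i + 1$, and $\rH^{i}(\cM, V) \cong \rH^{i}(\cM_{n}, V)$. By Step 1, the latter group is $\rH^{i}(\cM^{s}, V)$.
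\end{proof}


\section{Embedding of derived category}\label{sec:embedding}

We now combine the two preceding sections with the following criterion.

\begin{theorem}[Bondal-Orlov criterion {\cite[Theorem 1.1]{BO95}}]\label{thm:BO}
Let $\Phi : \rD^{b}(Y) \to \rD^{b}(Z)$ be a Fourier-Mukai transform between smooth projective varieties. It is fully faithful if and only if, for all closed points $x, y \in Y$,
\begin{enumerate}
\item $\Hom(\Phi(\cO_{x}), \Phi(\cO_{x})) \cong \CC$;
\item $\Ext^{i}(\Phi(\cO_{y}), \Phi(\cO_{x})) = 0$ unless $x = y$ and $0 \le i \le \dim Y$.
\end{enumerate}
Here $\cO_{x}$ is the skyscraper sheaf at $x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Along every stratum, the weights of $\cO$ and of $\cU_{x} \otimes \cU_{y}^{*}$ are at least $-r$ (Example \ref{ex:weight}). Since $c(s, e) \ge 2$, Theorem \ref{thm:comparison} applies to both bundles. Together with \eqref{eqn:gerbe} and \eqref{eqn:twist}, it gives
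\[
	\rH^{i}(\rM, \cO) \cong \rH^{i}(\cM, \cO), \qquad
	\rH^{i}(\rM, \cE_{x} \otimes \cE_{y}^{*}) \cong \rH^{i}(\cM, \cU_{x} \otimes \cU_{y}^{*}).
\]
As $\rM$ is Fano, Kodaira vanishing shows that the first group is $\CC$ for $i = 0$ and is zero otherwise. Proposition \ref{prop:stack} now yields \eqref{eqn:goal}. Finally $\Phi_{\cE}(\cO_{x}) = \cE_{x}$ and $\Ext^{i}(\cE_{y}, \cE_{x}) = \rH^{i}(\rM, \cE_{x} \otimes \cE_{y}^{*})$, so both conditions of Theorem \ref{thm:BO} hold.
\end{proof}

\begin{remark}\label{rmk:genus}
The assumption $g \ge 2$ enters through the inequality in \eqref{eqn:codim}. For $g = 1$, Proposition \ref{prop:stack} remains true, but the stratum with $re - sd = 1$ is a divisor. In that case $\rM$ is a point, and the conclusion of Theorem \ref{thm:embedding} fails.
\end{remark}


\section{Semiorthogonal decomposition}\label{sec:SOD}

For Theorem \ref{thm:SOD}, we repeat the argument after twisting by negative powers of the line bundle $\cD := (\det Rq_{*}\cU)^{-1}$, which is defined on each stack $\cM(r, \Lambda)$.

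\begin{lemma}\label{lem:negative}
Let $V$ be one of $\cO$, $\cU_{x}$, $\cU_{x}^{*}$ and $\cU_{x} \otimes \cU_{y}^{*}$, where $x = y$ is allowed. For every $\Lambda$ and every $0 < k \le r$, the bundle $V \otimes \cD^{-k}$ is acyclic on $\cM(r, \Lambda)$.
\end{lemma}

\begin{proof}
Form the Hecke correspondence of Section \ref{ssec:Hecke} at a point $z \notin \{x, y\}$. By \eqref{eqn:Hecke}, we have $\pi^{*}V \cong \pi'^{*}V$ and $\pi^{*}\cD^{-1} \cong \pi'^{*}\cD^{-1} \otimes Q$. Hence
\[
	\rH^{i}(\cM(r, \Lambda), V \otimes \cD^{-k}) \cong \rH^{i}(\cH, \pi'^{*}(V \otimes \cD^{-k}) \otimes Q^{k}).
\]
If $k < r$, then $R\pi'_{*}Q^{k} = 0$ by Lemma \ref{lem:Hecke}, and we are done. Let $k = r$. As $\det \cU'_{z}$ is trivial, $Q^{r}$ is the relative canonical bundle of $\pi'$. So $R\pi'_{*}Q^{r} \cong \cO[1-r]$, and
\[
	\rH^{i}(\cM(r, \Lambda), V \otimes \cD^{-r}) \cong \rH^{i-(r-1)}(\cM(r, \Lambda(-z)), V \otimes \cD^{-r}).
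\]
This holds for all $\Lambda$. Iterating it, we reach a negative cohomological degree, so the group is zero.
\end{proof}

We recall from \cite{Ram73, DN89} that $\Pic(\rM) = \ZZ\Theta$, that $\omega_{\rM} \cong \Theta^{-2}$, and that
\begin{equation}\label{eqn:theta}
	\Theta \cong (\det Rq_{*}\cE)^{-r} \otimes (\det \cE_{x})^{d + r(1-g)}.
\end{equation}
For the last formula, see also \cite[Proposition 2.1]{Nar17}.

\begin{lemma}\label{lem:normalization}
We have $\gamma^{*}\Theta \cong \cD^{r}$ and, if $\cE$ is normalized, $\gamma^{*}\cE_{x} \cong \cU_{x} \otimes \cD^{\ell}$. Along the stratum of type $(s, e)$, the weight of $\cD$ is $re - sd$.
\end{lemma}

\begin{proof}
The right side of \eqref{eqn:theta} does not change when the family is twisted by a line bundle from the base. So $\gamma^{*}\Theta$ can be computed with $\cU$. Since $\det \cU_{x}$ is trivial, we get $\gamma^{*}\Theta \cong \cD^{r}$.

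A scalar $\zeta \in \mu_{r}$ acts on $\cU$ by $\zeta$ and on $\cD$ by $\zeta^{-d}$. As $\ell d \equiv 1 \bmod r$, the family $\cU \otimes q^{*}\cD^{\ell}$ descends to a Poincar\'e bundle on $X \times \rM$. Its determinant at $x$ pulls back to $\cD^{r\ell} \cong \gamma^{*}\Theta^{\ell}$, so it is the normalized one.

Finally, the weight of $\cD$ at $F \oplus G$ is $(r-s)\chi(F) - s\chi(G) = re - sd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SOD}]
We claim that for all $x, y \in X$, the bundles
\[
	\Theta^{-1}, \quad \cE_{x}^{*}, \quad \cE_{x} \otimes \Theta^{-1}, \quad \cE_{x} \otimes \cE_{y}^{*} \otimes \Theta^{-1}, \quad \cE_{x}^{*} \otimes \Theta^{-1}
\]
are acyclic on $\rM$. The last one is Serre dual to the third. By Lemma \ref{lem:normalization}, each of the first four pulls back to a bundle $V \otimes \cD^{-k}$ as in Lemma \ref{lem:negative}, with $k$ equal to $r$, $\ell$, $r - \ell$ and $r$, respectively. Along the stratum of type $(s, e)$, the weights of such a bundle are at least $-r(1 + re - sd)$. Since $(g, r) \ne (2, 2)$, we have $s(r-s)(g-1) \ge 2$, so these weights exceed $-r\,c(s, e)$. The claim follows from Lemma \ref{lem:negative}, Theorem \ref{thm:comparison} and \eqref{eqn:gerbe}.

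The functor $\Phi_{\cE}$ has both adjoints, and skyscraper sheaves are a spanning class of $\rD^{b}(X)$. So orthogonality to $\Phi_{\cE}(\rD^{b}(X))$, on either side, can be tested on the bundles $\cE_{x}$. The claim therefore gives the semiorthogonality. The four terms are admissible, because $\cO$ and $\Theta$ are exceptional and $\Phi_{\cE}$ is fully faithful. Hence $\cA$ is admissible, and $\rD^{b}(\rM) = \langle \cA, {}^{\perp}\cA \rangle$.
\end{proof}


\begin{thebibliography}{Ram73}

\bibitem[BM19]{BM19} P. Belmans and S. Mukhopadhyay, \emph{Admissible subcategories in derived categories of moduli of vector bundles on curves}, Adv. Math. 351 (2019), 653--675.

\bibitem[BO95]{BO95} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[DN89]{DN89} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989), 53--94.

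\bibitem[FK18]{FK18} A. Fonarev and A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. Lond. Math. Soc. 97 (2018), 24--46.

\bibitem[Har67]{Har67} R. Hartshorne, \emph{Local cohomology. A seminar given by A. Grothendieck}, Lecture Notes in Math. 41, Springer, 1967.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[HL15a]{HL15} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[HL15b]{HL15b} D. Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.

\bibitem[LM22]{LM22} K.-S. Lee and H.-B. Moon, \emph{Derived category and ACM bundles of moduli space of vector bundles on a curve}, arXiv:2201.10033.

\bibitem[LM23]{LM23} K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

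\bibitem[MN24]{MN24} A. Marian and A. Negu\c{t}, \emph{Derived categories of Quot schemes on smooth curves and tautological bundles}, arXiv:2411.08695.

\bibitem[Nar17]{Nar17} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017), 53--58.

\bibitem[Nar18]{Nar18} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves II}, in: Geometry, algebra, number theory, and their information technology applications, Springer, 2018.

\bibitem[NR75]{NR75} M. S. Narasimhan and S. Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975), 391--417.

\bibitem[Ram73]{Ram73} S. Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973), 69--84.

\bibitem[Sha77]{Sha77} S. S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. 35 (1977), 163--187.

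\bibitem[Tel98]{Tel98} C. Teleman, \emph{Borel-Weil-Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998), 1--57.

\bibitem[Tel00]{Tel00} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\bibitem[TT21]{TT21} J. Tevelev and S. Torres, \emph{The BGMN conjecture via stable pairs}, arXiv:2108.11951.

\bibitem[TW09]{TW09} C. Teleman and C. T. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009), 495--527.

\bibitem[Xu25]{Xu25} K. Xu, \emph{Moduli of bundles and semiorthogonal decomposition}, arXiv:2512.19948.

\bibitem[XY21]{XY21} K. Xu and S.-T. Yau, \emph{Semiorthogonal decomposition of $\mathrm{D}^{b}(\mathrm{Bun}_{2}^{L})$}, arXiv:2108.13353.

\end{thebibliography}

\end{document}
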